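\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Dom}{Dom}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Tau}{\mathcal{T}}
\newcommand{\Ko}{\mathbb{K}}
\newcommand{\Bo}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\op}{\mathrm{op}}

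\title{KMS states of spectral triples:\\ existence, temperatures and realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goffeng, Rennie and Usachev associated a KMS state with an $\mathrm{Li}_1$-summable semifinite spectral triple that satisfies a divergence condition and an analyticity condition. We remove both conditions, and obtain KMS states at every inverse temperature between two growth exponents of the spectrum. For ordinary spectral triples we determine exactly which temperatures the spectrum forces. We show that at positive inverse temperature the heat trace states are always given by Dixmier traces. Finally we prove a converse. Every KMS state at positive inverse temperature on a separable unital $C^*$-algebra is the heat trace state of a semifinite spectral triple, and it comes from an ordinary spectral triple if and only if it is amenable. In particular, all such states on nuclear $C^*$-algebras come from ordinary spectral triples.
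\end{abstract}

\tableofcontents

\parskip=5pt
\parindent=0pt

\section{Introduction}

A spectral triple whose eigenvalues grow quickly produces a trace on the underlying $C^*$-algebra, as shown by Connes \cite{Con} and Voiculescu \cite{Voi}. When the eigenvalues grow logarithmically there need not be any trace. Goffeng, Rennie and Usachev \cite{GRU} found that KMS states take over in this regime: under two extra hypotheses, the Gibbs states of the positive part of the Dirac operator accumulate at KMS states when the temperature approaches its critical value.

Their theorem raises three questions. Which hypotheses are needed? Which temperatures occur? Which KMS states occur? We address all three in this paper.

\subsection{Main results}

Let $(\A,\cH,\D,\cN,\Tau)$ be a unital semifinite spectral triple on $A$. We call it \emph{ordinary} if $\cN=\Bo(\cH)$ and $\Tau=\Tr$. Put
\[
P:=\chi_{[0,\infty)}(\D),\quad E_\lambda:=\chi_{[0,\lambda]}(\D),\quad N(\lambda):=\Tau(E_\lambda),\quad Z(t):=\Tau(P\e^{-t\D}).
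\]
Let $\sigma_s(x):=\e^{is\D}x\e^{-is\D}$, and let $A_\D\subseteq\cN$ be the $C^*$-algebra generated by $\bigcup_s\sigma_s(A)$. A state on $A_\D$ is \emph{singular} if it vanishes on every $x$ for which $PxP$ is $\Tau$-compact. These are the states that descend to the smaller algebra of \cite[Section 3.2]{GRU}. They can only exist if $\Tau(P)=\infty$.

For $t>\beta_\D:=\inf\{t>0:Z(t)<\infty\}$ we write $\phi_t(x):=\Tau(xP\e^{-t\D})/Z(t)$. For an extended limit $\omega$ as $t\to\beta_\D$ we write $\phi_\omega:=\lim_{t\to\omega}\phi_t$. As in \cite{GRU}, $\D$ has \emph{positive essential spectrum} if $\beta_\D<\infty$ and $Z(t)\to\infty$ as $t\searrow\beta_\D$. The first half of \cite[Theorem 1]{GRU} states that $\phi_\omega$ is a $\beta_\D$-KMS state if the triple is $\mathrm{Li}_1$-summable, has positive essential spectrum, and is $\beta_\D$-analytic. The last condition asks for a generating set of elements $a\in\A$ with $\e^{\beta_\D\D}PaP\e^{-\beta_\D\D}$ bounded.

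Our existence theorem involves the growth exponents
\[
\beta_-:=\sup_{r>0}\,\liminf_{\lambda\to\infty}\frac1r\log\frac{N(\lambda+r)}{N(\lambda)},\qquad
\beta_+:=\inf_{r>0}\,\limsup_{\lambda\to\infty}\frac1r\log\frac{N(\lambda+r)}{N(\lambda)}.
\]
They satisfy $0\le\beta_-\le\beta_\D\le\beta_+\le\infty$, and $\mathrm{Li}_1$-summability implies $\beta_\D<\infty$.

\begin{mainthm}\label{thm:exist}
Let $(\A,\cH,\D,\cN,\Tau)$ be a unital semifinite spectral triple with $\Tau(P)=\infty$.
\begin{enumerate}
\item For every real $\beta\in[\beta_-,\beta_+]$ there are compact intervals $I_j$, depending only on $N$ and $\beta$, such that for every extended limit $\omega$ as $j\to\infty$,
\[
x\mapsto\lim_{j\to\omega}\frac{\int_{I_j}\Tau(xE_\lambda)\e^{-\beta\lambda}\rd\lambda}{\int_{I_j}N(\lambda)\e^{-\beta\lambda}\rd\lambda}
\]
is a singular $\beta$-KMS state on $(A_\D,\sigma)$.
\item If $\D$ has positive essential spectrum, then $\phi_\omega$ is a singular $\beta_\D$-KMS state on $(A_\D,\sigma)$ for every extended limit $\omega$ as $t\to\beta_\D$.
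\end{enumerate}
\end{mainthm}

The proof is in Subsection \ref{sub:folner}. The interval can be any compact subinterval of $(0,\infty)$, even for $\mathrm{Li}_1$-summable triples (Example \ref{ex:interval}).

To say in what sense this is optimal, let $m(I):=\Tau(\chi_I(\D))$. For a compact interval $I$, let $\partial_RI$ be the set of points at distance at most $R$ from one of its endpoints. We call a Radon measure $\nu$ on $\R$ \emph{F\o lner} if for every $j\in\N$ there is a compact interval $I_j\subseteq[j,\infty)$ with
\begin{equation}\label{eq:folner}
\nu(\partial_jI_j)<\nu(I_j)/j.
\end{equation}

\begin{mainthm}\label{thm:sharp}
Let $\D$ be a self-adjoint operator on $\cH$ with compact resolvent and $\Tr(P)=\infty$. Let $\mathfrak B(\D)$ be the set of $\beta\in\R$ for which $\e^{-\beta\lambda}\rd m(\lambda)$ is F\o lner.
\begin{enumerate}
\item For every ordinary unital spectral triple $(\A,\cH,\D)$ and every $\beta\in\mathfrak B(\D)$, there is a singular $\beta$-KMS state on $A_\D$.
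\item There is such a triple, with $\A$ countably generated, for which $A_\D$ has no singular $\beta$-KMS state for any other $\beta$.
\item We have $[\beta_-,\beta_+]\cap\R\subseteq\mathfrak B(\D)$, with equality if $\beta_->0$.
\end{enumerate}
\end{mainthm}

This is proved in Subsection \ref{sub:sharp}. There we also obtain the exact form of the tracial obstruction: a sequence $\lambda_n\nearrow\infty$ is the non-negative spectrum of a spectral triple on a traceless $C^*$-algebra if and only if $\lambda_{2n}-\lambda_n$ is bounded.

The second half of \cite[Theorem 1]{GRU} is a Dixmier trace formula for $\beta_\D=0$. We extend it as follows. For a $\Tau$-compact $V\ge0$ put $\Psi_V(s):=\int_0^s\mu(u,V)\rd u$, and let $\Tau_{\omega,V}$ denote the Dixmier trace normalized by $\Psi_V$, as defined in Section \ref{sec:dix}.

\begin{mainthm}\label{thm:dix}
Let $(\A,\cH,\D,\cN,\Tau)$ be a unital semifinite spectral triple.
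\begin{enumerate}
\item Suppose that $\D$ has positive essential spectrum and $\beta_\D>0$. Put $V:=P\e^{-\beta_\D\D}$. For every extended limit $\omega$ as $t\to\beta_\D$ there is a dilation invariant extended limit $\omega'$ at infinity such that $\Tau_{\omega',V}$ is a Dixmier trace and
\[
\phi_\omega(x)=\Tau_{\omega',V}(xV),\qquad x\in\cN.
\]
\item Let $d>0$ and $V:=P(1+\D^2)^{-d/2}$. Suppose that $\Psi_V$ is unbounded and $\Psi_V(2s)/\Psi_V(s)\to1$ as $s\to\infty$. Then $\beta_\D=0$, and for every extended limit $\omega$ at infinity there is an extended limit $\tilde\omega$ as $t\to0$ such that
\[
\phi_{\tilde\omega}(x)=\Tau_{\omega,V}(xV),\qquad x\in\cN.
\]
\end{enumerate}
\end{mainthm}

Both $\omega'$ and $\tilde\omega$ are given by explicit formulas. Part 1 assumes no regularity of the spectrum. Part 2 applies whenever $\mu(s,V)\sim\psi(s)$ for a non-integrable $\psi$ that varies regularly with index $-1$. Apart from non-integrability, which is what makes the Dixmier trace singular, it needs nothing further: the two additional conditions on $\psi$ in \cite{GRU} and the exponentiation invariance of $\omega$ are dropped.

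Our last theorem describes the range of the construction. Let $\phi$ be a $\beta$-KMS state for a flow $\alpha$ on $A$. A unital semifinite spectral triple on $A$ \emph{realizes} $(\alpha,\phi)$ if it is $\mathrm{Li}_1$-summable, has positive essential spectrum with $\beta_\D=\beta$, and
\begin{equation}\label{eq:realize}
\lim_{t\searrow\beta}\phi_t\big(\sigma_{s_1}(a_1)\cdots\sigma_{s_n}(a_n)\big)=\phi\big(\alpha_{s_1}(a_1)\cdots\alpha_{s_n}(a_n)\big)
\end{equation}
for all $n$, all $a_i\in A$ and all $s_i\in\R$. Thus the heat trace recovers the state, and it recovers the flow in the GNS representation $\pi_\phi$. We call $\phi$ \emph{amenable} if the left and right actions of $A$ on its GNS space extend to $A\otimes_{\min}A^{\op}$ (Definition \ref{def:amen}).

\begin{mainthm}\label{thm:real}
Let $\phi$ be a $\beta$-KMS state, with $\beta>0$, for a flow $\alpha$ on a separable unital $C^*$-algebra $A$.
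\begin{enumerate}
\item The pair $(\alpha,\phi)$ is realized by a semifinite spectral triple.
\item It is realized by an ordinary spectral triple if and only if $\phi$ is amenable. This is always the case if $A$ is nuclear.
\item If $A$ is exact, it is realized by an ordinary spectral triple if and only if $\pi_\phi(A)''$ is injective.
\end{enumerate}
\end{mainthm}

The proof occupies Section \ref{sec:real}. Part 1 is a short consequence of Takesaki's theory of crossed products, and the substance lies in part 2. For the ordinary triples that we construct, $\sigma$ and $\alpha$ agree in the GNS representation. We do not claim that they agree modulo compact operators.

\subsection{Relation to earlier work}

Cipriani and Sauvageot \cite{CS} construct hypertraces under regularity conditions on the counting function. Hekkelman and McDonald \cite{HM} compare the states $\phi_\omega$ with spectral truncations. Gerontogiannis and Goffeng \cite{GG} recover the KMS state of a Cuntz--Krieger algebra from heat traces and from a Dixmier trace, for a specific spectral triple. Sharp \cite{Sha} recovers Gibbs measures on Cantor sets from spectral triples. Like the examples in \cite{GRU}, these realization results concern particular classes of algebras. Relations between Dixmier traces, heat kernels and $\zeta$-functions on general ideals are developed in \cite{GS,TU} under conditions on the normalizing function; see also \cite{PT} for integration on weak Lorentz ideals.

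Several ideas below have precursors. Changing the weights to deal with convergence at the critical exponent goes back to Patterson \cite{Pat}. The numbers $\beta_\pm$ are Matuszewska indices, and Guido and Isola \cite{GI} showed that such indices bound the interval of exponents for which a compact operator is singularly traceable. Lemma \ref{lem:dich} is a variant of their dichotomy. For ordinary triples and $\beta>0$, their theorem applied to $P\e^{-\D}$ offers another route to the existence of the KMS states in Theorem \ref{thm:exist}. Lemma \ref{lem:key} is in the spirit of Widom's estimate for spectral truncations, as used in \cite{HM}. The proof of Theorem \ref{thm:sharp} is a weighted form of the classical alternative between F\o lner sets and paradoxical decompositions.

For traces, our notion of amenability is the usual one, see \cite[Chapter 6]{BO}. The corresponding weak containment condition for inclusions of general von Neumann algebras is studied in \cite{BMO}. The necessity in Theorem \ref{thm:real}(3) is a KMS counterpart of the hyperfiniteness theorem in \cite{Con}. Producing a Dirac operator by averaging a positive operator over unitaries and applying an operator monotone function is a device from Connes' lifting theorem \cite[IV.8.$\alpha$]{Book}.

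\subsection{Structure of the paper}

Section \ref{sec:prelim} fixes conventions. Section \ref{sec:kms} contains the basic estimate and the proofs of Theorems \ref{thm:exist} and \ref{thm:sharp}. Dixmier traces are treated in Section \ref{sec:dix}, and the realization problem in Section \ref{sec:real}. Section \ref{sec:ex} gives examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Semifinite spectral triples}

Let $\Tau$ be a faithful normal semifinite trace on a von Neumann algebra $\cN\subseteq\Bo(\cH)$. We write $\Ko_\cN$ for the $\Tau$-compact operators, $\mu(s,X)$ for the singular value function, and $\|\cdot\|_p$ for the norm of $L^p(\cN,\Tau)$.

A unital semifinite spectral triple on $A$ consists of a unital representation $A\to\cN$, which we suppress from the notation, a dense unital $*$-subalgebra $\A$, and a self-adjoint operator $\D$ affiliated with $\cN$. We require that $(1+\D^2)^{-1/2}\in\Ko_\cN$, and that each $a\in\A$ preserves $\Dom(\D)$ and has bounded commutator with $\D$. The triple is $\mathrm{Li}_1$-summable if $\Tau(\e^{-t|\D|})<\infty$ for some $t>0$.

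The measure $m$ is finite on bounded sets. If $\Tau(P)=\infty$, the formula for the abscissa of convergence of a Laplace transform gives $\beta_\D=\limsup_{\lambda\to\infty}\lambda^{-1}\log N(\lambda)$. Telescoping then gives $\beta_-\le\beta_\D\le\beta_+$.

An extended limit at a point is a state on the relevant space $L^\infty$ or $\ell^\infty$ that vanishes on the functions tending to zero at that point.

\subsection{KMS states and amenability}

A flow $\alpha$ on a unital $C^*$-algebra $B$ is a pointwise norm continuous action of $\R$. An invariant state $\phi$ is $\beta$-KMS if
\[
\phi(xy)=\phi(y\,\alpha_{i\beta}(x))
\]
for $x,y$ in a dense invariant $*$-subalgebra of entire elements. We use the following facts from \cite[Section 5.3.1]{BR}. The identity then holds for all entire $x$ and all $y$. In the GNS representation $(\cH_\phi,\pi_\phi,\xi)$, the vector $\xi$ is separating for $\pi_\phi(B)''$, and its modular group extends $t\mapsto\alpha_{-\beta t}$. Hence the modular conjugation $J$ satisfies
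\begin{equation}\label{eq:right}
J\pi_\phi(b)^*J\xi=\pi_\phi(\alpha_{i\beta/2}(b))\xi\qquad\text{for entire }b.
\end{equation}

\begin{defn}\label{def:amen}
The KMS state $\phi$ is \emph{amenable} if the functional
\[
\Omega_\phi(a\otimes b^{\op}):=\langle\pi_\phi(a)J\pi_\phi(b)^*J\xi,\xi\rangle
\]
on the algebraic tensor product $B\odot B^{\op}$ is continuous for the minimal $C^*$-norm.
\end{defn}

Since $\xi$ is cyclic, this is equivalent to continuity of the representation $a\otimes b^{\op}\mapsto\pi_\phi(a)J\pi_\phi(b)^*J$. By \eqref{eq:right}, $\Omega_\phi(a\otimes b^{\op})=\phi(a\,\alpha_{i\beta/2}(b))$ for entire $b$. If $B\subseteq\Bo(\cH)$, then $B\otimes_{\min}B^{\op}$ acts faithfully on the Hilbert--Schmidt operators by $(a\otimes b^{\op})k=akb$.

\subsection{Band-limited elements}

For $a\in\A$ we have $\|\sigma_s(a)-a\|\le|s|\,\|[\D,a]\|$, so $\sigma$ is a flow on $A_\D$. We say that $x\in A_\D$ has \emph{bandwidth} $R$ if
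\[
x=\int_\R f(s)\sigma_s(y)\rd s
\]
for some $y\in A_\D$ and some Schwartz function $f$ such that $\hat f(r):=\int f(s)\e^{isr}\rd s$ is supported in $[-R,R]$. Such an $x$ is entire. The element $\sigma_z(x)$ is obtained by replacing $\hat f(r)$ with $\e^{izr}\hat f(r)$, so it also has bandwidth $R$.

The set of band-limited elements is closed under adjoints. It is dense in $A_\D$, as one sees from the approximate identity $nf(ns)$ with $\hat f(0)=1$. These elements need not belong to $A$, and using them in place of generators from $\A$ is what removes the analyticity hypothesis.

\section{KMS states from arbitrary spectral triples}\label{sec:kms}

We first show that a density $w(\D)$ gives an approximate KMS state whenever $w$ is locally close to a multiple of $\e^{-\beta\lambda}$. We then decide for which $\beta$ such densities exist.

\subsection{Asymptotic Gibbs states}

By a \emph{profile} we mean a bounded Borel function $w\ge0$ on $\R$ that vanishes on $(-\infty,0)$ and satisfies $0<\int w\rd m<\infty$. It defines a unit vector in $L^2(\cN,\Tau)$ and a state on $\cN$:
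\[
k_w:=\Big(\int w\rd m\Big)^{-1/2}w(\D)^{1/2},\qquad\Phi_w(y):=\Tau(k_wyk_w).
\]

\begin{defn}
A profile $w$ is \emph{$(\beta,R,\epsilon)$-Gibbs} if there is a Borel function $v\ge0$ with $\int v\rd m\le\epsilon\int w\rd m$ and
\[
|w(\lambda)-\e^{\beta(\lambda'-\lambda)}w(\lambda')|\le v(\lambda)\qquad\text{whenever }|\lambda-\lambda'|\le R.
\]
A state on $\cN$ is an \emph{asymptotic Gibbs state at $\beta$} if it vanishes on $\Ko_\cN$ and, for all $R,\epsilon>0$, belongs to the weak$^*$ closed convex hull of the states $\Phi_w$ with $w$ a $(\beta,R,\epsilon)$-Gibbs profile.
\end{defn}

\begin{lemma}\label{lem:key}
If $w$ is $(\beta,R,\epsilon)$-Gibbs and $x$ has bandwidth $R$, then
\[
\|k_wx-\sigma_{i\beta/2}(x)k_w\|_2\le\epsilon^{1/2}\|x\|.
\]
\end{lemma}

\begin{proof}
We may assume that $\int w\rd m=1$. Write $x=\int f(s)\sigma_s(y)\rd s$ as above, and let $Q:=\chi_{[-\ell,\ell]}(\D)$. Left and right multiplication by $\D Q$ are commuting bounded self-adjoint operators on $L^2(Q\cN Q,\Tau)$. Denote their joint functional calculus by $X\mapsto F(\lambda,\lambda')\cdot X$. Then
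\[
Q\sigma_z(x)Q=\e^{iz(\lambda-\lambda')}\hat f(\lambda-\lambda')\cdot QyQ,\qquad z\in\C.
\]
Hence the joint spectral measure $\rho$ of the vector $QxQ$ is supported in $\{|\lambda-\lambda'|\le R\}$. Its first marginal satisfies
\[
\rho(I\times\R)=\|\chi_I(\D)QxQ\|_2^2\le\|x\|^2m(I).
\]
Since $|a^{1/2}-b^{1/2}|^2\le|a-b|$ for $a,b\ge0$, we obtain
\begin{align*}
\|Q(k_wx-\sigma_{i\beta/2}(x)k_w)Q\|_2^2
&=\int\big|w(\lambda)^{1/2}-\e^{\beta(\lambda'-\lambda)/2}w(\lambda')^{1/2}\big|^2\rd\rho\\
&\le\int v(\lambda)\rd\rho\le\epsilon\|x\|^2.
\end{align*}
Now let $\ell\to\infty$.
\end{proof}

\begin{prop}\label{prop:gibbs}
An asymptotic Gibbs state $\Phi$ at $\beta$ restricts to a singular $\beta$-KMS state on $A_\D$. If the spectral triple is ordinary, this KMS state is amenable.
\end{prop}

\begin{proof}
Each $\Phi_w$ is $\sigma$-invariant and satisfies $\Phi_w(y)=\Phi_w(PyP)$, so the same is true of $\Phi$. In particular $\Phi|_{A_\D}$ is singular.

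Let $x$ have bandwidth $R$ and put $x':=\sigma_{i\beta/2}(x)$. Let $w$ be $(\beta,R,\epsilon)$-Gibbs and write $k=k_w$. We have
\[
k^2x-\sigma_{i\beta}(x)k^2=k(kx-x'k)+(kx'-\sigma_{i\beta/2}(x')k)k.
\]
Lemma \ref{lem:key} therefore gives
\[
|\Phi_w(xy)-\Phi_w(y\sigma_{i\beta}(x))|\le\epsilon^{1/2}(\|x\|+\|x'\|)\|y\|,\qquad y\in\cN.
\]
This bound passes to the closed convex hull, and $\epsilon$ is arbitrary. Thus $\Phi(xy)=\Phi(y\sigma_{i\beta}(x))$ for all $y\in\cN$. The entire elements $x$ with this property form an algebra, which contains all band-limited elements. This proves the KMS condition.

Suppose that the triple is ordinary. Let $z=\sum_jy_j\otimes x_j^{\op}$ be a finite sum with $y_j\in A_\D$ and $x_j$ of bandwidth $R$. Then $|\sum_j\Tr(ky_jkx_j)|=|\langle zk,k\rangle|\le\|z\|_{\min}$. By Lemma \ref{lem:key},
\[
\Big|\sum_j\Phi_w(y_j\sigma_{i\beta/2}(x_j))\Big|\le\|z\|_{\min}+\epsilon^{1/2}\sum_j\|x_j\|\|y_j\|.
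\]
As before, we deduce that $|\Omega_\Phi(z)|\le\|z\|_{\min}$. By density, this holds on $A_\D\odot A_\D^{\op}$.
\end{proof}

\subsection{F\o lner intervals}\label{sub:folner}

\begin{lemma}\label{lem:dich}
Let $\nu$ be a Radon measure on $\R$ that is not F\o lner. Then there is $R\in\N$ such that the numbers $a_k:=\nu((kR,(k+1)R])$ have the following property. For every $M>1$ there is $n\in\Z$ such that $a_{k+n}\ge Ma_k$ for all large $k$.
\end{lemma}

\begin{proof}
There is $j\in\N$ such that $\nu(I)\le j\nu(\partial_jI)$ for all compact intervals $I\subseteq[j,\infty)$. Put $R:=3j$ and $C:=j+1$. Taking $I=[(k+\frac12)R,(l+\frac12)R]$ gives
\[
a_k+\dots+a_l\le C(a_k+a_l),\qquad1\le k\le l.
\]
Suppose that $\liminf a_l=0$. Then $S_k:=\sum_{i\ge k}a_i\le Ca_k$, so $S_{k+1}\le(1-C^{-1})S_k$. Hence $a_{k+n}\le C(1-C^{-1})^na_k$ for $n\ge0$, and any sufficiently negative shift has the required property.

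Otherwise $S_l:=a_1+\dots+a_l$ tends to infinity. From $S_l\le C(a_1+a_l)$ we get $S_l\le2Ca_l$ for large $l$, and so $S_{l-1}\le(1-\frac1{2C})S_l$. Hence $a_k\le2C(1-\frac1{2C})^na_{k+n}$ for large $k$ and all $n\ge0$, and any sufficiently positive shift will do.
\end{proof}

\begin{lemma}\label{lem:interval}
If $\Tau(P)=\infty$ and $\beta\in[\beta_-,\beta_+]\cap\R$, then $N(\lambda)\e^{-\beta\lambda}\rd\lambda$ is F\o lner.
\end{lemma}

\begin{proof}
Suppose not, and apply Lemma \ref{lem:dich} with $M=2\e^{3\beta R}$. Since
\[
RN(kR)\e^{-\beta(k+1)R}\le a_k\le RN((k+1)R)\e^{-\beta kR},
\]
we get $N((k+n+1)R)\ge2\e^{\beta(n+2)R}N(kR)$ for large $k$. Put $r:=(n+2)R$. Choosing $k$ with $(k-1)R<\lambda\le kR$, we find that $N(\lambda+r)\ge2\e^{\beta r}N(\lambda)$ for all large $\lambda$. This is impossible if $r=0$. It gives $\beta_->\beta$ if $r>0$, and $\beta_+<\beta$ if $r<0$.
\end{proof}

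\begin{proof}[Proof of Theorem \ref{thm:exist}]
By Proposition \ref{prop:gibbs}, it suffices to show that the two formulas define asymptotic Gibbs states on $\cN$. By the Hahn--Banach theorem, an extended limit of a family of states lies in the weak$^*$ closed convex hull of each tail of the family. Moreover, $\Phi_w(p)\le\Tau(p)\|w\|_\infty/\int w\rd m$ for projections $p$, and a state that vanishes on projections of finite trace vanishes on $\Ko_\cN$. So we need to check two things: the profiles in question are eventually $(\beta,R,\epsilon)$-Gibbs for all $R$ and $\epsilon$, and $\|w\|_\infty/\int w\rd m\to0$.

1. Let $\mathrm{d}\nu=N(\lambda)\e^{-\beta\lambda}\rd\lambda$, and use Lemma \ref{lem:interval} to choose intervals $I_j$ as in \eqref{eq:folner}. The $j$-th state in the theorem is $\Phi_{w_j}$, where
\[
w_j(\lambda):=\int_\lambda^\infty\chi_{I_j}(u)\e^{-\beta u}\rd u,\qquad\lambda\ge0.
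\]
By Fubini's theorem, $\int w_j\rd m=\nu(I_j)\ge N(j)\|w_j\|_\infty$, and $N(j)\to\infty$. For $\lambda>R$ and $|r|\le R$ we have
\[
|w_j(\lambda)-\e^{\beta r}w_j(\lambda+r)|=\Big|\int_\lambda^\infty\big(\chi_{I_j}(u)-\chi_{I_j}(u+r)\big)\e^{-\beta u}\rd u\Big|\le\int_\lambda^\infty\chi_{\partial_RI_j}(u)\e^{-\beta u}\rd u.
\]
The left side is at most $\e^{\beta R}\|w_j\|_\infty$ for $|\lambda|\le R$, and it vanishes for $\lambda<-R$. So for $j\ge R$ with $N(j)>0$, the profile $w_j$ is $(\beta,R,\epsilon)$-Gibbs with
\[
\epsilon=\frac1j+\frac{\e^{\beta R}m([-R,R])}{N(j)}.
\]

2. Let $\beta=\beta_\D$. Then $\phi_t=\Phi_w$ for $w(\lambda)=\e^{-t\lambda}\chi_{[0,\infty)}(\lambda)$, and $\|w\|_\infty/\int w\rd m=1/Z(t)\to0$. We may take
\[
v=(\e^{(t-\beta)R}-1)w+\e^{\beta R}\chi_{[-R,R]},
\]
and $\int v\rd m/Z(t)\to0$ as $t\searrow\beta$.
\end{proof}

The proof of part 2 also shows that every weak$^*$ cluster point of $\phi_t$, as $t\searrow\beta_\D$, is an asymptotic Gibbs state.

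\subsection{The temperatures forced by the spectrum}\label{sub:sharp}

In this subsection the triples are ordinary. We fix an orthonormal basis $(e_i)_{i\ge0}$ of $P\cH$ with $\D e_i=\lambda_ie_i$ and $\lambda_0\le\lambda_1\le\cdots$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
1. Choose $I_j$ as in \eqref{eq:folner} for the measure $\e^{-\beta\lambda}\rd m(\lambda)$. The profile $w_j=\e^{-\beta\lambda}\chi_{I_j}$ is $(\beta,j,1/j)$-Gibbs, with $v=\e^{-\beta\lambda}\chi_{\partial_jI_j}$. Since $I_j\subseteq[j,\infty)$, we have $\Phi_{w_j}(y)\to0$ for compact $y$. Apply Proposition \ref{prop:gibbs} to a cluster point of $(\Phi_{w_j})$.

2. For $R\in\N$ put $B_k:=\{i:kR<\lambda_i\le(k+1)R\}$ and $d_k:=\#B_k$. Consider all quadruples $(R,n,p,q)$, with $R,p,q$ positive integers and $n\in\Z$, such that $pd_k\le qd_{k+n}$ for all large $k$. For each of them choose, for all large $k$, injections
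\[
B_k\times\{1,\dots,p\}\to B_{k+n}\times\{1,\dots,q\}.
\]
For $a\le p$ and $b\le q$, define a partial isometry $S_{ab}$ by $S_{ab}e_i=e_{i'}$ if $(i,a)\mapsto(i',b)$. On the remaining basis vectors and on $(1-P)\cH$ it is zero. Then
\[
\sum_{a,b}S_{ab}^*S_{ab}-pP\ \text{ has finite rank},\qquad\sum_{a,b}S_{ab}S_{ab}^*\le q.
\]
Moreover, $\sigma_z(S_{ab})=S_{ab}\e^{izc_{ab}}$ for a diagonal self-adjoint operator $c_{ab}$ with $\|c_{ab}-nR\|\le R$. In particular, $S_{ab}$ and $S_{ab}^*$ preserve $\Dom(\D)$ and have bounded commutators with $\D$. Let $\A$ be the unital $*$-algebra generated by these countably many operators.

Let $\phi$ be a singular $\beta$-KMS state on $A_\D$. For each quadruple,
\[
q\ge\sum_{a,b}\phi(S_{ab}S_{ab}^*)=\sum_{a,b}\phi(S_{ab}^*S_{ab}\e^{-\beta c_{ab}})\ge p\,\e^{-\beta nR-|\beta|R}.
\]
Consequently there are no $R\in\N$ and $n\in\Z$ such that
\begin{equation}\label{eq:paradox}
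d_{k+n}\ge2\e^{\beta nR+|\beta|R}d_k\qquad\text{for all large }k.
\end{equation}
Indeed, we could otherwise choose $p/q$ strictly between $\e^{\beta nR+|\beta|R}$ and twice that number.

If $\beta\notin\mathfrak B(\D)$, apply Lemma \ref{lem:dich} to $\e^{-\beta\lambda}\rd m(\lambda)$ with $M=2\e^{3|\beta|R}$. The numbers $a_k$ and $d_k\e^{-\beta kR}$ agree up to a factor of at most $\e^{|\beta|R}$, so \eqref{eq:paradox} holds. Hence there is no singular $\beta$-KMS state.

3. The inclusion follows by applying Theorem \ref{thm:exist} to the triple in part 2. Suppose that $\beta_->0$. Choose $R\in\N$ with $N(\lambda+R)\ge2N(\lambda)$ for large $\lambda$. Then
\[
\tfrac12N((k+1)R)\le d_k\le N((k+1)R)\qquad\text{for large }k.
\]
Let $\beta\in\R\setminus[\beta_-,\beta_+]$. There are $\theta>1$ and $r_0\ne0$ such that $N(\lambda+r_0)\ge\theta\e^{\beta r_0}N(\lambda)$ for large $\lambda$. Here $r_0>0$ if $\beta<\beta_-$, and $r_0<0$ if $\beta>\beta_+$. By iteration we find $r$ with $N(\lambda+r)\ge4\e^{2|\beta|R}\e^{\beta r}N(\lambda)$ for large $\lambda$. Then \eqref{eq:paradox} holds with $n=\lceil r/R\rceil$. So the triple in part 2 has no singular $\beta$-KMS state, and $\beta\notin\mathfrak B(\D)$ by part 1.
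\end{proof}

\begin{corl}\label{cor:trace}
Let $0\le\lambda_0\le\lambda_1\le\cdots$ tend to infinity. The following are equivalent.
\begin{enumerate}
\item The $\lambda_n$ are the non-negative eigenvalues of an ordinary unital spectral triple on a $C^*$-algebra without tracial states.
\item $\sup_n(\lambda_{2n}-\lambda_n)<\infty$.
\end{enumerate}
\end{corl}

\begin{proof}
Assume 1. Theorem \ref{thm:exist} gives $\beta_->0$, so there is $r>0$ with $N(\lambda+r)\ge2N(\lambda)$ for large $\lambda$. For large $n$ we get $N(\lambda_n+r)\ge2n+2$, and thus $\lambda_{2n}\le\lambda_n+r$.

Assume 2. Since $\lambda_{2n+1}\le\lambda_{4n}$ for $n\ge1$, the sequence $\lambda_{2n+1}-\lambda_n$ is also bounded. Put $\D e_n=\lambda_ne_n$ on $\ell^2(\{0,1,\dots\})$. The isometries $S_0e_n=e_{2n}$ and $S_1e_n=e_{2n+1}$ then define a spectral triple on the Cuntz algebra $O_2$, which has no tracial state.
\end{proof}

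\section{The states $\phi_\omega$ as Dixmier traces}\label{sec:dix}

We prove Theorem \ref{thm:dix} by comparing both sides with the same truncated traces.

Let $V\ge0$ be $\Tau$-compact with $\Tau(V)=\infty$, and write $\Psi=\Psi_V$. The Lorentz ideal $\mathcal M_\Psi$ consists of those $X\in\cN$ for which
\[
a_X(s):=\frac1{\Psi(s)}\int_0^s\mu(u,X)\rd u
\]
is bounded. For an extended limit $\omega$ at infinity and $0\le X\in\mathcal M_\Psi$, put $\Tau_{\omega,V}(X):=\omega(a_X)$. If this is additive on the positive cone of an ideal containing $V$, its linear extension is a trace on that ideal, which we call a Dixmier trace.

For positive $X$ and $Y$ we have the standard inequalities \cite[Section 3.3]{LSZ}
\[
\int_0^s\mu(u,X+Y)\rd u\le\int_0^s\big(\mu(u,X)+\mu(u,Y)\big)\rd u\le\int_0^{2s}\mu(u,X+Y)\rd u.
\]
They give additivity in the two familiar situations that we need.
\begin{enumerate}
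\item[(A)] Suppose that $\omega$ is dilation invariant and $\lim_{s\to\omega}\Psi(2s)/\Psi(s)=1$. Then $\Tau_{\omega,V}$ is additive on the positive cone of $\mathcal M_\Psi$, because $a_{X+Y}(s)\le a_X(s)+a_Y(s)\le a_{X+Y}(2s)\Psi(2s)/\Psi(s)$ and $\Psi(2s)/\Psi(s)\ge1$.
\item[(B)] Suppose that $\Psi(2s)/\Psi(s)\to1$. Since $s\mu(s,V)\le2(\Psi(s)-\Psi(s/2))$, the ideal $\{X\in\mathcal M_\Psi:s\mu(s,X)=o(\Psi(s))\}$ contains $V$. Every $\Tau_{\omega,V}$ is additive on its positive cone, because $0\le a_X(s)+a_Y(s)-a_{X+Y}(s)\le s\mu(s,X+Y)/\Psi(s)$.
\end{enumerate}

Now let $V=Pw(\D)$, with $w$ positive and decreasing on $[0,\infty)$. When $N(\lambda)>0$, put
\[
G(\lambda):=\Tau(VE_\lambda)=\Psi(N(\lambda)),\qquad\tau_\lambda(x):=\frac{\Tau(xVE_\lambda)}{G(\lambda)}.
\]

\begin{lemma}\label{lem:sandwich}
Let $x\in\cN$ with $0\le x\le1$, and let $X:=x^{1/2}Vx^{1/2}$. For $s\ge N(\lambda)>0$,
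\[
|a_X(s)-\tau_\lambda(x)|\le\frac{sw(\lambda)}{G(\lambda)},\qquad0\le\frac{\Psi(2s)}{\Psi(s)}-1\le\frac{2sw(\lambda)}{G(\lambda)}.
\]
\end{lemma}

\begin{proof}
The operator $X_1:=x^{1/2}VE_\lambda x^{1/2}$ has support of trace at most $N(\lambda)$, and $X_1\le X\le X_1+w(\lambda)$. Therefore
\[
\Tau(xVE_\lambda)\le\int_0^s\mu(u,X)\rd u\le\Tau(xVE_\lambda)+sw(\lambda).
\]
For $x=1$ this reads $G(\lambda)\le\Psi(s)\le G(\lambda)+sw(\lambda)$. Both estimates follow.
\end{proof}

In the two proofs below it suffices to treat $0\le x\le1$. With $X$ as in the lemma, the trace property gives $\Tau_{\omega,V}(xV)=\omega(a_X)$ for any Dixmier trace.

\begin{proof}[Proof of Theorem \ref{thm:dix}(1)]
Write $\beta=\beta_\D$ and $w(\lambda)=\e^{-\beta\lambda}$. Note that $\Tau(V)=\lim_{t\searrow\beta}Z(t)=\infty$. For $\epsilon:=t-\beta\in(0,1)$, consider the measure
\[
\mathrm{d}q_t(\lambda):=Z(t)^{-1}\epsilon\,\e^{-\epsilon\lambda}G(\lambda)\rd\lambda
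\]
on $[0,\infty)$. By Fubini's theorem it is a probability measure, and
\begin{equation}\label{eq:q}
\int\tau_\lambda(x)\rd q_t(\lambda)=\phi_t(x),\qquad\int\frac{N(\lambda)w(\lambda)}{G(\lambda)}\rd q_t(\lambda)=\frac\epsilon t.
\end{equation}
Put $K:=\epsilon^{-1/2}$. For $f\in L^\infty(0,\infty)$ define
\[
(Lf)(t):=\int\frac1{\log K}\int_1^Kf(uN(\lambda))\frac{\mathrm{d}u}u\rd q_t(\lambda),\qquad\omega'(f):=\lim_{t\to\omega}(Lf)(t).
\]
For fixed $\lambda$ we have $q_t([0,\lambda])\le G(\lambda)/Z(t)\to0$. Thus $\omega'$ is an extended limit at infinity. Dilating $f$ by $c>0$ changes $(Lf)(t)$ by at most $2\|f\|_\infty|\log c|/\log K$, so $\omega'$ is dilation invariant.

Apply Lemma \ref{lem:sandwich} with $s=uN(\lambda)$, $1\le u\le K$, and integrate using \eqref{eq:q}. This gives
\[
|(La_X)(t)-\phi_t(x)|\le\frac{\epsilon^{1/2}}t,\qquad0\le L\Big(\frac{\Psi(2\,\cdot)}{\Psi}\Big)(t)-1\le\frac{2\epsilon^{1/2}}t.
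\]
Both bounds tend to zero because $\beta>0$. The second shows that (A) applies to $\omega'$. The first then gives $\Tau_{\omega',V}(xV)=\phi_\omega(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dix}(2)]
Here $w(\lambda)=(1+\lambda^2)^{-d/2}$, and (B) applies. Since $\mu(s,V)\ge w(\lambda)$ for $s<N(\lambda)$,
\[
\tfrac12N(\lambda)w(\lambda)\le\Psi(N(\lambda))-\Psi(N(\lambda)/2)=o(G(\lambda)).
\]
It follows that
\begin{equation}\label{eq:slow}
G(2\lambda)-G(\lambda)\le N(2\lambda)w(\lambda)\le2^dN(2\lambda)w(2\lambda)=o(G(2\lambda)).
\end{equation}
Thus $G(c\lambda)/G(\lambda)\to1$ for every $c>0$. In particular $G$, and hence $N\le G/w$, is polynomially bounded. So $\beta_\D=0$.

Put $\lambda(s):=\frac12\inf\{\lambda:N(\lambda)>s\}$. Then $\lambda(s)\to\infty$, and $N(\lambda(s))\le s\le N(2\lambda(s))$ for large $s$. By Lemma \ref{lem:sandwich} and \eqref{eq:slow},
\begin{equation}\label{eq:ax}
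a_X(s)=\tau_{\lambda(s)}(x)+o(1).
\end{equation}

For $\lambda>1$ and $u\ge0$, put $w_\lambda(u):=\Gamma(d)^{-1}\int_{1/\lambda}^1t^{d-1}\e^{-tu}\rd t$. We claim that
\begin{equation}\label{eq:mellin}
\int_{[0,\infty)}|w_\lambda-w\chi_{[0,\lambda]}|\rd m=o(G(\lambda)).
\end{equation}
There is a constant $C$ such that $w_\lambda(u)\le Cw(u)\e^{-u/(2\lambda)}$ for all $u$ and $\lambda$. For $K>1$ and $K\le u\le\lambda/K$, the substitution $t\mapsto t/u$ shows that $|w_\lambda(u)/w(u)-1|\le\eta(K)$, where $\eta(K)\to0$ as $K\to\infty$.

Fix $K$ and let $\lambda$ be large. The range $u\le K$ contributes $O(1)$ to \eqref{eq:mellin}. The range $K<u\le\lambda/K$ contributes at most $\eta(K)G(\lambda)$. The range $\lambda/K<u\le K\lambda$ contributes at most $(C+1)(G(K\lambda)-G(\lambda/K))=o(G(\lambda))$. Since $G(2u)\le2G(u)$ for large $u$, the range $u>K\lambda$ contributes at most
\[
C\,G(K\lambda)\sum_{j\ge0}2^{j+1}\e^{-2^{j-1}K}.
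\]
Dividing by $G(\lambda)$, letting $\lambda\to\infty$ and then $K\to\infty$ proves \eqref{eq:mellin}.

For $f\in L^\infty(0,\infty)$ define
\[
(Hf)(\lambda):=\frac{\int_{1/\lambda}^1f(t)Z(t)t^{d-1}\rd t}{\int_{1/\lambda}^1Z(t)t^{d-1}\rd t},\qquad\tilde\omega(f):=\lim_{s\to\omega}(Hf)(\lambda(s)).
\]
By \eqref{eq:mellin}, the denominator is asymptotic to $\Gamma(d)G(\lambda)$ and so tends to infinity. Hence $\tilde\omega$ is an extended limit as $t\to0$. For $f(t)=\phi_t(x)$, the same estimate gives
\[
(Hf)(\lambda)=\frac{\Tau(xPw_\lambda(\D))}{\Tau(Pw_\lambda(\D))}=\tau_\lambda(x)+o(1).
\]
Together with \eqref{eq:ax}, this yields $\phi_{\tilde\omega}(x)=\omega(a_X)$.
\end{proof}

\section{Spectral triples constructed from KMS states}\label{sec:real}

We now reverse the construction. Throughout this section, $A$ is separable and unital, $\alpha$ is a flow on $A$, and $\phi$ is a $\beta$-KMS state with $\beta>0$. We fix an arbitrary countably generated dense unital $*$-subalgebra $\A$ consisting of entire elements.

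\subsection{Semifinite realizations}

\begin{proof}[Proof of Theorem \ref{thm:real}(1)]
Extend $\phi$ and $\alpha$ to $M:=\pi_\phi(A)''$. The crossed product $\cN:=M\rtimes_\alpha\R$ is generated by $M$ and a unitary group $\e^{is\D}$ that implements $\alpha$. We use two properties of the suitably normalized dual weight $\hat\phi$, see \cite[Section X.1]{Tak}. First,
\[
\hat\phi(f(\D)xf(\D))=\phi(x)\int f(\lambda)^2\rd\lambda
\]
for $x\in M_+$ and real $f\in C_c^\infty(\R)$. Second, the modular group of $\hat\phi$ extends that of $\phi$ and fixes each $\e^{is\D}$. It is therefore implemented by $\e^{-i\beta t\D}$.

By the Pedersen--Takesaki perturbation formula \cite[Chapter VIII]{Tak}, the weight $\Tau:=\hat\phi(\e^{\beta\D/2}\cdot\e^{\beta\D/2})$ has trivial modular group. So it is a faithful normal semifinite trace. By normality,
\[
\Tau(xg(\D))=\phi(x)\int g(\lambda)\e^{\beta\lambda}\rd\lambda,\qquad x\in M,
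\]
for every bounded Borel function $g\ge0$ for which the integral is finite. Hence $\D$ has $\Tau$-compact resolvent. For $t>\beta$ we get $\Tau(\e^{-t|\D|})<\infty$, $Z(t)=(t-\beta)^{-1}$ and $\phi_t|_M=\phi$. Elements of $\A$ have norm differentiable orbits under $\sigma$, so they preserve $\Dom(\D)$ and have bounded commutators with $\D$. Finally, \eqref{eq:realize} holds because $\sigma=\alpha$ on $M$.
\end{proof}

\subsection{Ordinary realizations}

Amenability provides density matrices that satisfy the KMS condition approximately in trace norm. Bounded commutators require operator inequalities instead. The next lemma shows that a small perturbation achieves both.

\begin{lemma}\label{lem:density}
Suppose that $\phi$ is amenable, and let $(u_j)_{j\ge1}$ be entire unitaries in $A$. There are a faithful unital representation of $A$ on a separable Hilbert space $\cK$, injective positive operators $\Theta_n$ of trace one on $\cK$, and constants $M_j\ge1$ such that
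\begin{enumerate}
\item $\Tr(a\Theta_n)\to\phi(a)$ for all $a\in A$;
\item $\|\Theta_nb-\alpha_{i\beta}(b)\Theta_n\|_1\to0$ for all entire $b\in A$;
\item $u_j\Theta_nu_j^*\le M_j\Theta_n$ for all $j$ and $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent $A$ faithfully and unitally on a separable Hilbert space $\cK_0$, and put $\cK:=\cK_0^{\oplus\infty}$. The state $\Omega_\phi$ of $A\otimes_{\min}A^{\op}$ is a weak$^*$ limit of convex combinations of vector states given by Hilbert--Schmidt operators on $\cK_0$. Each such combination is the vector state of one block diagonal operator on $\cK$. By separability, there is a sequence of Hilbert--Schmidt operators $k_n$ on $\cK$ with $\|k_n\|_2=1$ and
\[
\langle zk_n,k_n\rangle\to\Omega_\phi(z),\qquad z\in A\otimes_{\min}A^{\op}.
\]
For entire $b$, the element $z=1\otimes b^{\op}-\alpha_{i\beta/2}(b)\otimes1$ satisfies $\Omega_\phi(z^*z)=0$ by \eqref{eq:right}. Therefore
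\begin{equation}\label{eq:kn}
\|k_nb-\alpha_{i\beta/2}(b)k_n\|_2\to0.
\end{equation}
Applying this to $\alpha_{-i\beta/2}(b^*)$ and taking adjoints shows that \eqref{eq:kn} also holds with $k_n^*$ in place of $k_n$. It follows that $\rho_n:=k_nk_n^*$ has properties 1 and 2.

Put
\[
b_j:=\alpha_{-i\beta/2}(u_j),\qquad C_j:=1+\|b_j\|,\qquad r_{n,j}:=u_jk_n-k_nb_j.
\]
Then $\|r_{n,j}\|_2\le C_j$, and $\|r_{n,j}\|_2\to0$ as $n\to\infty$ by \eqref{eq:kn}. Moreover,
\begin{equation}\label{eq:defect}
u_j\rho_nu_j^*=(k_nb_j+r_{n,j})(k_nb_j+r_{n,j})^*\le2C_j^2\rho_n+2r_{n,j}r_{n,j}^*.
\end{equation}
We now average only the error terms over the unitaries. Fix an injective positive trace class operator $T$ on $\cK$, and set
\[
X_n:=\frac Tn+\sum_j2^{-j}C_j^{-2}r_{n,j}r_{n,j}^*,\qquad\Lambda(X):=\sum_j2^{-j-1}u_jXu_j^*,\qquad Y_n:=\sum_{l\ge0}\Lambda^l(X_n).
\]
By dominated convergence, $\Tr X_n\to0$. Since $\Lambda$ halves the trace, $\Tr Y_n=2\Tr X_n\to0$. We also have $X_n\le Y_n$ and $\Lambda(Y_n)\le Y_n$, so that
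\[
r_{n,j}r_{n,j}^*\le2^jC_j^2Y_n,\qquad u_jY_nu_j^*\le2^{j+1}Y_n.
\]
Define $\Theta_n:=(\rho_n+Y_n)/(1+\Tr Y_n)$. It is injective because $Y_n\ge T/n$. It has properties 1 and 2 because $\|\Theta_n-\rho_n\|_1\to0$. By \eqref{eq:defect}, property 3 holds with $M_j=2^{j+2}C_j^2$.
\end{proof}

\begin{thm}\label{thm:construct}
If $\phi$ is amenable, then $(\alpha,\phi)$ is realized by an ordinary spectral triple $(\A,\cH,\D)$ in which $\D\ge0$ and $A$ acts faithfully.
\end{thm}

\begin{proof}
Choose countably many self-adjoint generators $h$ of $\A$ with $\|h\|\le\frac12$. Let $(u_j)$ list the entire unitaries $\e^{\pm ih}$, and take $\cK$ and $\Theta_n$ from Lemma \ref{lem:density}.

\emph{The operator.} Choose $\epsilon_n>0$ such that $1-\Tr\Theta_n^p\le2^{-n}$ for $1<p\le1+\epsilon_n$. Then choose integers $m_n\ge2^n$ with $m_n^{-\epsilon_n}\le2^{-n}$. Define
\[
\cH:=\bigoplus_{n\ge1}\cK\otimes\C^{m_n},\qquad V:=\bigoplus_{n\ge1}m_n^{-1}\Theta_n\otimes1,\qquad\D:=-\beta^{-1}\log V,
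\]
and let $A$ act diagonally. The operator $V$ is injective and $0\le V\le1$, so $\D$ is self-adjoint and non-negative. For $p:=t/\beta>1$,
\[
Z(t)=\Tr V^p\le\sum_nm_n^{1-p}<\infty,
\]
whereas $\Tr V=\infty$. Thus $\D$ has compact resolvent and positive essential spectrum, $\beta_\D=\beta$, and the $\mathrm{Li}_1$-summability condition holds.

\emph{Commutators.} Let $u$ be one of the $u_j$. Since $u^*$ is also on the list, property 3 gives $M\ge1$ such that
\[
M^{-1}(V+\delta)\le u(V+\delta)u^*\le M(V+\delta)\qquad\text{for all }\delta>0.
\]
The logarithm is operator monotone, so $\|[\log(V+\delta),u]\|\le\log M$. For $\eta\in\Dom(\D)$ it follows that $\|\log(V+\delta)u\eta\|$ stays bounded as $\delta\to0$. By the spectral theorem and Fatou's lemma, $u\eta\in\Dom(\D)$. Passing to the limit gives $\|[\D,u]\|\le\beta^{-1}\log M$.

For $u=\e^{ih}$ we have $\|u-1\|\le\frac12$, and so $\|[\D,(u-1)^l]\|\le l\,2^{1-l}\|[\D,u]\|$. The power series for $ih=\log u$ therefore converges in the norm $\|a\|+\|[\D,a]\|$. Since $\D$ is closed, $h$ preserves $\Dom(\D)$ and $[\D,h]$ is bounded. Hence $(\A,\cH,\D)$ is a spectral triple.

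\emph{The state.} Put $W_p:=\bigoplus_nm_n^{-p}\Theta_n\otimes1$. Then $W_p\ge V^p$ and
\[
\Tr(W_p-V^p)=\sum_nm_n^{1-p}(1-\Tr\Theta_n^p)\le1.
\]
Indeed, the $n$-th term is at most $2^{-n}$, by the choice of $\epsilon_n$ if $p\le1+\epsilon_n$ and by the choice of $m_n$ otherwise. On the other hand, $\Tr W_p=\sum_nm_n^{1-p}\to\infty$ as $p\searrow1$. So the trace norm distance between $V^p/\Tr V^p$ and $W_p/\Tr W_p$ tends to zero.

Put $c_n(p):=m_n^{1-p}/\Tr W_p$. These weights sum to one, and each tends to zero as $p\searrow1$. For $a\in A$ and entire $b\in A$, properties 1 and 2 give
\begin{align*}
\frac{\Tr(aW_p)}{\Tr W_p}&=\sum_nc_n(p)\Tr(a\Theta_n)\to\phi(a),\\
\frac{\|W_pb-\alpha_{i\beta}(b)W_p\|_1}{\Tr W_p}&=\sum_nc_n(p)\|\Theta_nb-\alpha_{i\beta}(b)\Theta_n\|_1\to0.
\end{align*}
Let $\Phi$ be any weak$^*$ cluster point of the states $\phi_t$ on $\Bo(\cH)$ as $t\searrow\beta$. We have shown that
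\begin{equation}\label{eq:hyper}
\Phi|_A=\phi,\qquad\Phi(bx)=\Phi(x\,\alpha_{i\beta}(b))\quad\text{for $x\in\Bo(\cH)$ and $\alpha$-entire $b\in A$.}
\end{equation}

\emph{The flow.} By the proof of Theorem \ref{thm:exist}(2), $\Phi$ is also $\beta$-KMS for $\sigma$ on $A_\D$. It matters here that no analyticity of $\A$ with respect to $\sigma$ is required. Let $y\in A_\D$ be band-limited and let $b\in A$ be $\alpha$-entire. The function
\[
F(z):=\Phi(\sigma_z(y)\alpha_z(b))
\]
is entire and bounded on horizontal strips. Using first \eqref{eq:hyper} and then the KMS condition for $\sigma$, we find
\[
F(z+i\beta)=\Phi(\alpha_z(b)\sigma_{z+i\beta}(y))=\Phi(\sigma_z(y)\alpha_z(b))=F(z).
\]
By Liouville's theorem $F$ is constant. By density, $\Phi(\sigma_s(y)\alpha_s(b))=\Phi(yb)$ for all $y\in A_\D$, $b\in A$ and $s\in\R$. Taking $y=b^*$ gives
\begin{equation}\label{eq:null}
\Phi\big(|\sigma_s(b)-\alpha_s(b)|^2\big)=2\phi(b^*b)-2\operatorname{Re}\Phi(\sigma_s(b^*)\alpha_s(b))=0.
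\end{equation}
Let $\pi_\Phi$ be the GNS representation of $\Phi|_{A_\D}$. Its cyclic vector is separating, so $\pi_\Phi(\sigma_s(b))=\pi_\Phi(\alpha_s(b))$. Consequently
\[
\Phi\big(\sigma_{s_1}(a_1)\cdots\sigma_{s_n}(a_n)\big)=\phi\big(\alpha_{s_1}(a_1)\cdots\alpha_{s_n}(a_n)\big).
\]
This holds for every cluster point $\Phi$, which proves \eqref{eq:realize}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}(2) and (3)]
2. Sufficiency is Theorem \ref{thm:construct}. Conversely, suppose that an ordinary triple realizes $(\alpha,\phi)$, and let $\Phi:=\phi_\omega|_{A_\D}$. By Proposition \ref{prop:gibbs} and the proof of Theorem \ref{thm:exist}, $\Phi$ is an amenable KMS state. By \eqref{eq:realize}, the left side of \eqref{eq:null} vanishes. As above, this gives $\pi_\Phi(A_\D)=\pi_\Phi(A)$. So $\phi$ and $\Phi$ have the same GNS space, von Neumann algebra and modular conjugation. Thus $\Omega_\phi$ is the composition of $\Omega_\Phi$ with the canonical homomorphism $A\otimes_{\min}A^{\op}\to A_\D\otimes_{\min}A_\D^{\op}$, and $\phi$ is amenable. If $A$ is nuclear, then $A\odot A^{\op}$ has only one $C^*$-norm, so amenability is automatic.

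3. Put $M:=\pi_\phi(A)''$. We use two results, for which see \cite[Section 3.8 and Chapter 9]{BO}. First, $M$ is injective if and only if the product map $M\odot M'\to\Bo(\cH_\phi)$ is continuous for the minimal norm. Second, an exact $C^*$-algebra $A$ has property C: for every $C^*$-algebra $B$, the canonical binormal map $A^{**}\odot B^{**}\to(A\otimes_{\min}B)^{**}$ is continuous for the minimal norm.

By the first result, injectivity of $M$ implies amenability of $\phi$, whether or not $A$ is exact. Conversely, let $\phi$ be amenable and $A$ exact. Extend the representation of $A\otimes_{\min}A^{\op}$ on $\cH_\phi$ normally to the bidual. Property C yields a binormal representation of $A^{**}\otimes_{\min}(A^{\op})^{**}$. The algebras $M$ and $M'=JMJ$ are direct summands of $A^{**}$ and $(A^{\op})^{**}$, and on $M\odot M'$ this representation is the product map. So $M$ is injective. The assertion now follows from part 2.
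\end{proof}

The triple in Theorem \ref{thm:construct} has trivial class in $K^1(A)$, since $\D\ge0$. The class can be changed without affecting the state.

\begin{corl}
Let $\phi$ be amenable. Every class in $K^1(A)$ that is represented by an $\mathrm{Li}_1$-summable ordinary unital spectral triple $(\A,\cH',\D')$ is also represented by one that realizes $(\alpha,\phi)$.
\end{corl}

\begin{proof}
Choose $c>0$ with $\Tr(\e^{-\beta c|\D'|})<\infty$, and use $\D\oplus c\D'$ with $\D$ from Theorem \ref{thm:construct}. The contribution of the second summand to the numerator and denominator of $\phi_t$ stays bounded as $t\searrow\beta$, while $Z(t)\to\infty$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
Consider the triple on $O_2$ from the proof of Corollary \ref{cor:trace}, with
\[
\lambda_n=\log(n+3)+2\log\log(n+3).
\]
Here $\beta_-=\beta_\D=\beta_+=1$ and $Z(1)<\infty$. So \cite[Theorem 1]{GRU} does not apply, and $\phi_t$ converges to a normal state. Since $\lambda_{2n+j}-\lambda_n\to\log2$ for $j=0,1$, we have $\sigma_s(S_j)=2^{is}S_j$ modulo compact operators. Theorem \ref{thm:exist}(1) therefore recovers the KMS state of the gauge action on $O_2$.
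\end{example}

\begin{example}\label{ex:interval}
Let $0<a\le b\le c<\infty$. Let $f$ be continuous and piecewise linear on $[0,\infty)$ with $f(0)=0$. Give it slope $a$ on $[j^3,j^3+j]$ and slope $c$ on $[j^3+j,j^3+2j]$ for all $j\ge1$, and slope $b$ elsewhere. For $\lambda_n:=f^{-1}(\log(n+1))$ we have $N(\lambda)=\lfloor\e^{f(\lambda)}\rfloor$, and so
\[
\beta_-=a,\qquad\beta_\D=b,\qquad\beta_+=c.
\]
The associated triple on $O_2$ is $\mathrm{Li}_1$-summable. Its heat trace singles out the inverse temperature $b$, but $A_\D$ has singular KMS states at every $\beta\in[a,c]$. By Theorem \ref{thm:sharp}, this spectrum forces no other value.
\end{example}

\begin{example}
Let $M$ be an injective von Neumann algebra with separable predual, and let $\phi$ be a faithful normal state on it. Smoothing a countable generating set along the modular group gives a separable, invariant, weakly dense unital $C^*$-subalgebra $A$ on which that group is a flow. After reversing time, $\phi|_A$ is an amenable $1$-KMS state. By Theorem \ref{thm:real}, $M$ is the GNS von Neumann algebra of the heat trace state of an ordinary $\mathrm{Li}_1$-summable triple. In particular, every injective factor of type $\mathrm{III}_\lambda$, $0\le\lambda\le1$, with separable predual occurs.
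\end{example}

\begin{example}
Let $A=O_2\otimes C_r^*(\mathbb F_2)$, with the gauge flow on the first factor and the trivial flow on the second. Let $\phi$ be the product of the $(\log2)$-KMS state and the canonical trace. The algebra $A$ is exact. The algebra $\pi_\phi(A)''$ is not injective, because it has a conditional expectation onto the free group factor. So this KMS state is realized by a semifinite spectral triple, but by no ordinary one.
\end{example}

\end{document}
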